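\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Minimum degree thresholds for arbitrarily oriented\\ Hamilton cycles in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A block of an oriented cycle is a maximal directed subpath. In 1986, Thomason proved that every large tournament contains every non-directed orientation of a Hamilton cycle. In this paper, we determine how far the complete graph in this theorem can be thinned. Let $C$ be a non-directed oriented cycle on $n$ vertices whose longest blocks have length $L$, and let $b$ be the number of these blocks. Let $n-t(C)$ be the least minimum degree which guarantees that \emph{every} orientation of an $n$-vertex graph contains $C$. We prove that $t(C)=\Theta(n/L)$ for every $C$, and that $t(C)=\lfloor (n-b)/L\rfloor$ for almost every $C$. We also find $t(C)$ asymptotically in two wide ranges. In particular, for fixed $L\ge2$, minimum degree $(1-\frac1{2L}+o(1))n$ forces all oriented Hamilton cycles with blocks of length at most $L$, and the threshold for the antidirected Hamilton cycle is $(3/4+o(1))n$. Both constants are best possible.
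\end{abstract}

\noindent{\bf Keywords:} oriented graph, Hamilton cycle, minimum degree, tournament, antidirected cycle

\section{Introduction}

Two kinds of hypotheses are known to force a Hamilton cycle with a prescribed orientation in an oriented graph. One may ask for large in-degrees and out-degrees, which restricts the orientation of the host. Alternatively, one may allow any orientation but require the underlying graph to be complete. We recall both lines of work, and then study hosts which are neither complete nor restricted in their orientation.

\subsection{Hamilton cycles in tournaments}

By R\'edei's theorem, every tournament has a directed Hamilton path. Rosenfeld conjectured that large tournaments contain all oriented Hamilton paths and all non-directed oriented Hamilton cycles. Both conjectures were proved by Thomason \cite{thomason}. Havet and Thomass\'e \cite{HT} later settled the problem for paths for all orders, and Havet obtained the following form of the theorem for cycles.

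\begin{theorem}[\cite{havet}]\label{thm:havet}
Every tournament on $n\ge68$ vertices contains every non-directed oriented cycle on $n$ vertices.
\end{theorem}

\subsection{Degree conditions in digraphs and oriented graphs}

Keevash, K\"uhn and Osthus \cite{KKO} showed that minimum semidegree $(3n-4)/8$ forces a directed Hamilton cycle in a large oriented graph. Kelly \cite{kelly} proved that semidegree $(3/8+o(1))n$ forces every orientation, and Wang, Wang and Zhang \cite{WWZ} found the exact bound $(3n-1)/8$. Cai, Wang, Wang and Zhang \cite{CWWZ} obtained the exact Ore-type condition for the antidirected cycle: for large even $n$, it suffices that $d^+(x)+d^-(y)\ge(3n+2)/4$ whenever $xy$ is not an edge. None of these conditions holds in a transitive tournament.

A condition on the minimum degree $\delta(G)$, the least number of edges incident with a vertex, does not restrict the orientation. DeBiasio and Treglown \cite{DT} proved that a digraph with $\delta(G)\ge(1+o(1))n$ contains every non-directed orientation of a Hamilton cycle. This does not apply to oriented graphs, where $\delta(G)\le n-1$. In oriented graphs, minimum degree conditions have been studied for tilings by transitive tournaments \cite{DLMT} and for Hamilton cycles with many forward edges \cite{FL}. We are not aware of earlier results that determine such a threshold for a prescribed Hamilton cycle.

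\subsection{Main results}

Throughout, $C$ is a non-directed oriented cycle on $n\ge68$ vertices. A \emph{block} of $C$ is a maximal directed subpath. We write $L$ for the largest length of a block, $b$ for the number of blocks of length $L$, and $s$ for the number of sinks. Define
\[
t(C)=\max\{t:\text{ every $n$-vertex oriented graph $G$ with $\delta(G)\ge n-t$ contains $C$}\}.
\]
Theorem \ref{thm:havet} says that $t(C)\ge1$. Our first result gives the order of $t(C)$ for every orientation.

\begin{theorem}\label{thm:order}
There is an absolute constant $c>0$ such that $cn/L\le t(C)<n/L$ for every $C$.
\end{theorem}

The upper bound is asymptotically correct when a positive proportion of $C$ consists of blocks much shorter than the longest one.

\begin{theorem}\label{thm:asym}
For all $\gamma,\eps>0$ there is $\eta>0$ such that the following holds. If $L\le\eta n$ and at least $\gamma n$ edges of $C$ lie in blocks of length at most $\eta L$, then $t(C)\ge(1-\eps)n/L$.
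\end{theorem}

For almost all orientations we obtain the exact threshold.

\begin{theorem}\label{thm:exact}
All but $o(2^n)$ of the $2^n$ orientations $C$ of the $n$-cycle satisfy
\[
t(C)=\left\lfloor\frac{n-b}{L}\right\rfloor .
\]
\end{theorem}

For almost all orientations this value is $(1+o(1))n/\log_2n$. When $L$ is bounded, a linear number of edges may be missing at every vertex, and further obstructions appear.

\begin{theorem}\label{thm:bounded}
For all $L_0$ and $\eps>0$ there is $n_0$ such that, if $n\ge n_0$ and $L\le L_0$, then
\[
t(C)\ge(1-\eps)\min\Big\{s,\ \frac n{L+2},\ \frac n4\Big\}.
\]
\end{theorem}

The next proposition supplies the upper bounds in Theorems \ref{thm:order} and \ref{thm:exact}. It also shows that each of the three terms in Theorem \ref{thm:bounded} is needed.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[\rm(i)] Every $C$ satisfies $t(C)<n/L$ and $t(C)\le s$.
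\item[\rm(ii)] If $L\ge2$ and $b\le n/(L+1)$, then $t(C)\le (n-b)/L$.
\item[\rm(iii)] If the lengths of the blocks alternate between $L\ge2$ and $1$, then $t(C)\le\lceil n/(L+2)\rceil$.
\item[\rm(iv)] If $C$ is antidirected, that is, $L=1$, then $t(C)\le\lceil n/4\rceil$.
\end{itemize}
\end{proposition}

Since $C$ has $2s$ blocks, we have $s\ge\lceil n/(2L)\rceil$, and equality is possible. This gives the following consequence.

\begin{corollary}\label{cor:main}
Let $L\ge2$ and $\eps>0$, and let $n$ be large. Every orientation of an $n$-vertex graph with minimum degree at least $(1-\frac1{2L}+\eps)n$ contains every oriented Hamilton cycle whose blocks have length at most $L$. The constant $1-\frac1{2L}$ is best possible. The threshold for the antidirected Hamilton cycle alone is $(3/4+o(1))n$.
\end{corollary}

Semidegree $3n/8$ implies degree $3n/4$. Thus, for the antidirected cycle, the asymptotic semidegree theorem of \cite{kelly} needs no balance between in-degrees and out-degrees.

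\paragraph{Organization of the paper.} Sections \ref{sec:not} and \ref{sec:prep} contain notation and tools. In Section \ref{sec:long} we prove a completion lemma and deduce Theorems \ref{thm:order}--\ref{thm:exact}. Theorem \ref{thm:bounded} is proved in Section \ref{sec:bounded}, and Proposition \ref{prop:sharp} in Section \ref{sec:sharp}. Section \ref{sec:con} describes the cases that remain open.

\section{Notation}\label{sec:not}

An {\bf oriented graph} is an orientation of a simple graph. We write $u\to v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an edge. Two vertices are {\bf adjacent} if one dominates the other. No vertex is adjacent to itself. So $\delta(G)\ge n-t$ means that each vertex is non-adjacent to at most $t$ vertices, itself included. A {\bf clique} is a set of pairwise adjacent vertices, and we identify it with the tournament it induces. A vertex is {\bf complete} to a set if it is adjacent to all its members.

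An {\bf interval} is a subpath of $C$. Lengths and distances along $C$ count edges. A {\bf junction} is a source or a sink of $C$. A path is {\bf non-directed} if it has edges in both directions.

A {\bf homomorphism} is a vertex map that sends edges to edges and preserves their directions. Every oriented path has a unique homomorphism to a given directed cycle with a prescribed image for one vertex. We call this {\bf winding} the path around the cycle. As usual, $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

\section{Preparation}\label{sec:prep}

We first state two classical theorems.

\begin{theorem}[Havet and Thomass\'e \cite{HT}]\label{thm:HT}
A tournament on $p\ge8$ vertices contains every oriented path on at most $p$ vertices.
\end{theorem}

\begin{theorem}[Hajnal and Szemer\'edi \cite{HS}]\label{thm:HS}
If $\delta(G)\ge|G|-t$ and $k\ge t$, then $V(G)$ can be partitioned into $k$ cliques whose sizes differ by at most one.
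\end{theorem}

The following facts are used repeatedly, often without reference.

\begin{lemma}\label{lem:basic}
Let $\delta(G)\ge|G|-t$ and $X\subseteq V(G)$. Then $X$ contains a clique of size at least $|X|/t$. Moreover, at most $2d+t$ vertices of $X$ have at most $d$ out-neighbours in $X$, and the same holds for in-neighbours.
\end{lemma}
\begin{proof}
The clique is chosen greedily. If $Y$ is the set of vertices with at most $d$ out-neighbours in $X$, then $|Y|(|Y|-t)/2\le e(Y)\le d|Y|$.
\end{proof}

The remaining tools are needed only in Section \ref{sec:bounded}. A bipartite pair $(A,B)$ is \emph{$\eps'$-regular} if any two subsets of sizes at least $\eps'|A|$ and $\eps'|B|$ span a density within $\eps'$ of that of $(A,B)$. It is \emph{$(\eps',d)$-super-regular} if, in addition, every vertex is joined to at least a $d$-fraction of the other side.

\begin{lemma}[Diregularity lemma \cite{AS}, in the degree form of \cite{KKO08}]\label{lem:reg}
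For all $\eps'>0$ and $k_0$ there is $k_1$ such that the following holds for all $d\in[0,1]$. Every large $n$-vertex digraph has a vertex partition $V_0,V_1,\dots,V_k$ and a spanning subdigraph $G'$ with $k_0\le k\le k_1$, $|V_0|\le\eps'n$ and $|V_1|=\dots=|V_k|$. In $G'$, every vertex has lost at most $2(d+\eps')n$ edges, and the clusters $V_1,\dots,V_k$ are independent. The edges of $G'$ from one cluster to another form an $\eps'$-regular pair of density $0$ or at least $d$.
\end{lemma}

\begin{lemma}[Blow-up lemma with target sets \cite{KSS}; see also \cite{BST}]\label{lem:blow}
For all $q$ and $d,\kappa>0$ there are $\eps',\alpha>0$ such that the following holds. Let $R$ be an oriented graph on $\{1,\dots,q\}$, and let $V_1,\dots,V_q$ be disjoint vertex sets of sizes between $m/2$ and $m$. Suppose that the edges from $V_i$ to $V_j$ form an $(\eps',d)$-super-regular pair whenever $ij\in E(R)$. Let $H$ be an oriented graph of maximum degree at most two, and let $\varphi:H\to R$ be a homomorphism with $|\varphi^{-1}(i)|=|V_i|$ for all $i$. Then $H$ has an embedding that sends each $x$ into $V_{\varphi(x)}$. This remains true if at most $\alpha m$ vertices $x$ must be sent into prescribed subsets of $V_{\varphi(x)}$ of size at least $\kappa m$.
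\end{lemma}

\begin{theorem}[Daykin and H\"aggkvist \cite{DH}]\label{thm:DH}
Let $q$ divide $k$. A $q$-uniform hypergraph on $k$ vertices in which every vertex lies in at least $(1-1/q)\binom{k-1}{q-1}$ edges has a perfect matching.
\end{theorem}

\section{Proofs of Theorems \ref{thm:order}, \ref{thm:asym} and \ref{thm:exact}}\label{sec:long}

We embed the long blocks of $C$ first. The rest of $C$ is cut into pieces, and each piece is embedded as a Hamilton path of a clique. For this we need to control the ends of a path in a tournament.

\begin{lemma}\label{lem:connect}
Let $p\ge8$, and let $P$ be a non-directed path on at most $p$ vertices. If $A$ and $B$ are disjoint sets of $4p$ vertices in a tournament, then $A\cup B$ contains a copy of $P$ that starts in $A$ and ends in $B$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic} with $t=1$ and $d=p-1$, some $u\in A$ has at least $p$ in-neighbours and at least $p$ out-neighbours in $A$. Choose $v\in B$ in the same way. Since $P$ has edges in both directions, two consecutive vertices of $P$ can be mapped to $u$ and $v$, in this order. By Theorem \ref{thm:HT}, the part of $P$ before them embeds in the appropriate neighbourhood of $u$ in $A$. The part after them embeds in the appropriate neighbourhood of $v$ in $B$.
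\end{proof}

\begin{definition}[Seed]
An $\ell$-seed is a clique $U\cup\{x,y,z\}$ in which $|U|=250\ell$ and each of $x,y,z$ dominates all of $U$.
\end{definition}

Every clique of size $2000\ell+7$ contains an $\ell$-seed: pass three times to the out-neighbourhood of a vertex of maximum out-degree.

\begin{lemma}\label{lem:seed}
Let $\ell\ge8$, and let $Q$ be a tournament containing an $\ell$-seed $U\cup\{x,y,z\}$. Let $P$ be an oriented path on $|Q|$ vertices whose ends are sources and which has no directed subpath of length greater than $\ell$. Then $Q$ contains a copy of $P$ from $x$ to $z$.
\end{lemma}
\begin{proof}
Split the vertices outside the seed into sets $W^+$ and $W^-$, so that vertices of $W^+$ have at least $125\ell$ out-neighbours in $U$ and vertices of $W^-$ have at least $125\ell$ in-neighbours in $U$. Any $\ell+1$ consecutive edges of $P$ include both directions. Hence, working from the start of $P$, we can write
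\[
P=x'\,J_1\,P^+\,J_2\,P^-\,J_3\,y'\,P^0\,z'
\]
with the following properties.
\begin{itemize}
\item The vertices $x',y',z'$ are sources, and each $J_i$ is non-directed with at most $4\ell$ vertices.
\item We have $|W^\pm|+8\le|P^\pm|\le|W^\pm|+2\ell$.
\item Both edges joining $P^+$ to the rest of $P$ leave $P^+$, and both edges joining $P^-$ to the rest enter $P^-$.
\end{itemize}
Then $|P^0|\ge234\ell$. Map $x',y',z'$ to $x,y,z$.

Fewer than $100\ell$ vertices of $U$ have fewer than $50\ell$ out-neighbours in $U$. Enlarge $W^+$ to size $|P^+|$ with other vertices of $U$. Enlarge $W^-$ in the symmetric way, keeping the two sets disjoint. Embed $P^+$ and $P^-$ in these sets by Theorem \ref{thm:HT}.

Each end of each $J_i$ must now be sent into a prescribed subset of $U$ of size at least $50\ell$. In total, $P^+,P^-,J_1,J_2,J_3$ use at most $16\ell$ vertices of $U$. So for each $J_i$ in turn we can choose two disjoint sets of $16\ell$ unused candidates and apply Lemma \ref{lem:connect}. Finally, embed $P^0$ in the rest of $U$ by Theorem \ref{thm:HT}. Its ends are dominated by $y$ and $z$.
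\end{proof}

The next lemma is the common core of the three theorems. Its last step is a switching argument in the style of Sauer and Spencer \cite{SS}.

\begin{lemma}[Completion]\label{lem:complete}
For every $\beta>0$ there is $c>0$ such that the following holds. Let $\ell\ge8$ and $t,m\ge1$ be integers with $\ell t\le cn$ and $\ell m\le cn$. Let $G$ be an $n$-vertex oriented graph with $\delta(G)\ge n-t$. Suppose that disjoint intervals $D_1,\dots,D_m$ of $C$ are embedded disjointly in $G$, let $F$ be the set of unused vertices, and assume the following.
\begin{itemize}
\item[\rm(C1)] Each of the $m$ gaps between consecutive intervals $D_i$ is a non-directed path with no directed subpath of length greater than $\ell$.
\item[\rm(C2)] For each edge of $C$ between a vertex $x\in D_i$ and a gap, the image of $x$ has at least $\beta n$ neighbours in $F$ in the direction of that edge.
\end{itemize}
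Then the embedding extends to an embedding of $C$.
\end{lemma}
\begin{proof}
Let $K=\lceil10^4/\beta\rceil$ and $c\ll\beta$. A gap with at most $3K\ell$ vertices is called a \emph{connector}. Within a gap, consecutive sources are at distance at most $2\ell$. So every other gap can be cut into an alternating sequence of connectors and \emph{pieces}, beginning and ending with a connector, as follows. Each of these connectors is non-directed and has at most $6\ell$ vertices. Each piece has between $K\ell$ and $3K\ell$ vertices, and its ends are sources of $C$.

There are at most $n/(K\ell)$ pieces. Hence all connectors, together with one $\ell$-seed for each piece, need at most $257n/K+4Kcn\le\beta n/20$ vertices.

By (C2) we have $|F|\ge\beta n$. At most $\beta n/2+t$ vertices of $F$ have at most $\beta n/4$ out-neighbours in $F$. Among the other vertices of $F$, choose disjoint $\ell$-seeds, one for each piece. This is possible because at least $\beta n/4$ of these vertices are always available, and they contain a clique of size at least $\beta n/(4t)\ge2000\ell+7$. Map the ends of each piece to the vertices $x,z$ of its seed.

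Next embed the connectors one at a time, avoiding the seeds. Each end of a connector has at least $\beta n/5$ unused candidates. Since $24K\ell t<\beta n/5$, we can greedily choose a clique consisting of $12K\ell$ candidates for one end and $12K\ell$ for the other. Now apply Lemma \ref{lem:connect}.

Let $F'$ be the set of vertices that are still unused and lie in no seed, so $|F'|\ge\beta n/2$. Extend the seeds by vertices of $F'$ to disjoint cliques $Q_i$, where $|Q_i|$ is at most the order of the $i$th piece. Do this so as to use as many vertices as possible.

Suppose that some $v\in F'$ is left over. Then some $Q_i$ is smaller than its piece. At most $3K\ell t$ vertices are not complete to $Q_i$. At most $3K\ell t$ vertices lie in cliques $Q_j$ to which $v$ is not complete. Choose $w\in F'$ of neither kind. By maximality $w$ lies in some $Q_j$, and $j\ne i$. Moving $w$ to $Q_i$ and adding $v$ to $Q_j$ contradicts maximality.

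Thus each $Q_i$ has the order of its piece, and Lemma \ref{lem:seed} completes the embedding.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:order}]
The upper bound is Proposition \ref{prop:sharp}(i). Let $c_0\le1$ be given by Lemma \ref{lem:complete} for $\beta=1/4$. Put $\ell=\max\{8,L\}$ and $t=\lfloor c_0n/\ell\rfloor$. Suppose that $t\ge1$ and $\delta(G)\ge n-t$. Let $D_1$ be a single source of $C$, and map it to a vertex of out-degree at least $(n-t)/2\ge n/4$. Lemma \ref{lem:complete} shows that $G$ contains $C$. Together with Theorem \ref{thm:havet}, this gives $t(C)\ge\max\{1,t\}\ge c_0n/(16L)$.
\end{proof}

Once $\ell\ge8$ is chosen, we call a block \emph{long} if its length exceeds $\ell$. The \emph{core} of a long block is obtained by deleting its first two and last two vertices. The cores of all long blocks satisfy (C1), because every gap between them contains a junction and both its neighbours.

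\begin{proof}[\bf Proof of Theorem \ref{thm:asym}]
We may assume that $\gamma\le\eps<1/2$. Put $\beta=\gamma^2/1000$, take $c<1$ from Lemma \ref{lem:complete}, and let $\eta\ll\rho\ll c,\gamma$. The hypotheses give $L\ge1/\eta$ and $n/L\ge1/\eta$. Let $t=\lfloor(1-\eps)n/L\rfloor$ and $\delta(G)\ge n-t$. As $t\ge(1-2\eps)n/L$ and $\eps$ is arbitrary, it suffices to embed $C$ in $G$.

Let $\ell_0=\lceil\eta L\rceil+8$, and let $N_i$ be the number of blocks longer than $2^i\ell_0$. Then $\sum_{i\ge0}N_i2^i\ell_0\le2n$. So $N_i2^i\ell_0\le cn$ for some $i\le2/c$. Put $\ell=2^i\ell_0$ for this $i$. Then $\ell\le cL$, and hence $\ell t\le cn$. The cores have at most $L$ vertices each, and at most $(1-\gamma)n$ vertices in total.

Let $Z$ be the set of vertices with in-degree and out-degree at least $\gamma n/100$. By Lemma \ref{lem:basic}, $|Z|\ge(1-\gamma/20)n$. Divide the cores of order greater than $\rho L$ into at most $\rho^{-2}$ classes, so that orders within a class differ by at most $\rho^2L$. Let class $j$ consist of $m_j$ cores, the largest of order $d_j$, and put
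\[
p_j=(1+\gamma/4)m_jd_j/n+\rho^3 .
\]
Then $\sum_jp_j\le(1+\gamma/4)(1+\rho)(1-\gamma)+\rho\le1-\gamma/2$. Independently for each vertex, place it in a set $V_j$ with probability $p_j$, in a set $F_0$ with probability $\gamma/4$, and in none of these sets otherwise.

Call $v\in V_j$ \emph{bad} if it is non-adjacent to more than $(1+\eps/2)p_jt$ vertices of $V_j$. Since $p_jt\ge\rho^3t$ is large, the expected number of bad vertices is at most $\rho^6n$. By Markov's inequality and Chernoff's bound, there is an outcome such that:
\begin{itemize}
\item $|F_0|\le\gamma n/3$, and each vertex of $Z$ has at least $\beta n$ in-neighbours and at least $\beta n$ out-neighbours in $F_0$;
\item for each $j$, the set $V_j'$ of vertices of $V_j\cap Z$ that are not bad has size at least $(1-\gamma/10)p_jn$.
\end{itemize}
We have $|V_j'|/d_j\ge m_j$ and $|V_j'|/d_j\ge|V_j'|/L\ge(1+\eps/2)p_jt$. Apply Theorem \ref{thm:HS} to $G[V_j']$ with $k=\lfloor|V'_j|/d_j\rfloor$. This gives $m_j$ disjoint cliques of size at least $d_j$. By R\'edei's theorem, they contain the cores of class $j$.

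Embed the remaining cores greedily in $Z\setminus F_0$. At least $\gamma n/2$ vertices of this set are always unused, and they contain a clique of size at least $\gamma n/(2t)\ge\rho L$. All cores now lie in $Z\setminus F_0$, so (C2) holds and Lemma \ref{lem:complete} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exact}]
Orient the edges of the $n$-cycle independently and uniformly. Put $\lambda=\log_2n$ and $\ell=\lceil\sqrt\lambda\,\rceil$, and call a block \emph{huge} if its length is at least $0.9\lambda$. A given interval of length $k$ is directed with probability $2^{1-k}$, and these events are independent for edge-disjoint intervals. Hence, with probability $1-o(1)$:
\begin{itemize}
\item $0.99\lambda\le L\le1.01\lambda$;
\item there are at most $n2^{-\ell/2}$ long blocks and at most $n^{0.2}$ huge blocks;
\item no huge block is within distance $\lambda$ of another block of length at least $0.2\lambda$.
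\end{itemize}
The lower bound on $L$ follows by considering $\lfloor n/\lambda\rfloor$ edge-disjoint intervals, and the other statements are first moment estimates.

Fix such a $C$ and put $t=\lfloor(n-b)/L\rfloor$. Proposition \ref{prop:sharp}(ii) gives $t(C)\le t$. Now let $\delta(G)\ge n-t$. Before applying Lemma \ref{lem:complete} we shall use only $o(n)$ vertices.

By Theorem \ref{thm:HS}, $V(G)$ splits into $t$ cliques of nearly equal sizes. Since $n\ge Lt+b$ and $b\le t$, all of them have at least $L$ vertices, and at least $b$ have more. So the huge blocks embed in distinct cliques.

Call a vertex \emph{out-heavy} or \emph{in-heavy} if its out-degree or in-degree, respectively, is at least $n/4$. A vertex that is not out-heavy has in-degree at least $3n/4-t$. By Lemma \ref{lem:basic}, it has at least $n/4-2t$ out-heavy in-neighbours. The symmetric statement also holds.

We modify the image $v_0v_1\cdots v_k$ of each huge block so that it starts at an out-heavy vertex and ends at an in-heavy one. If a change is needed, we may assume by symmetry that $v_0$ is not out-heavy. Choose an edge $w'w$ among its unused out-heavy in-neighbours. If $v_{k-2}$ is in-heavy, use $w'wv_0\cdots v_{k-2}$. Otherwise use $wv_0\cdots v_{k-2}w''$, where $w''$ is an unused in-heavy out-neighbour of $v_{k-2}$.

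Let $Z$ be the set of vertices with in-degree and out-degree at least $n/1000$, so $|Z|\ge0.995n$. Prolong each huge block along $C$ at both ends, stopping as soon as the vertex two steps beyond the current end is a junction. Each prolongation has fewer than $0.2\lambda$ vertices. The relevant neighbourhood of the end of the block contains at least $0.24n$ unused vertices of $Z$. These contain a clique of size at least $0.24L>0.2\lambda$, in which we embed the prolongation by Theorem \ref{thm:HT}.

Finally, embed greedily in $Z$ the cores of all long blocks that share no edge with the prolonged huge blocks. The unused part of $Z$ always contains a clique of size at least $0.99L>0.9\lambda$, so this is possible.

The embedded intervals satisfy (C1), and they satisfy (C2) with $\beta=1/2000$. If $m$ is their number, then $\ell m=o(n)$, and also $\ell t=o(n)$. Lemma \ref{lem:complete} finishes the proof.
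\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

Throughout this section $L$ is fixed, $n$ is large, and
\[
r=\max\{4,L+2\},\qquad \tau=\min\{s/n,\,1/r\}\ge1/(2r).
\]
Blocks have length at most $r-2$, so consecutive sources are at distance less than $2r$. We construct a homomorphism from $C$ to a reduced graph which fills each cluster exactly. Lemma \ref{lem:link} joins partial homomorphisms, Lemma \ref{lem:frame} provides local adjustments, and Lemma \ref{lem:gain} controls the distribution among the clusters. The use of duality and of transfers between clusters follows a familiar approach to tiling problems; see \cite{komlos,KM}.

\subsection{Joining homomorphisms}

Let $T$ be a tournament on $r$ vertices. A \emph{state} is a pair $(x,a)$ with $x\in V(C)$ and $a\in V(T)$. Fix one of the two directions along $C$, and let $x=x_0,x_1,x_2,\dots$ be the vertices in that direction. Let $X_i$ be the set of images of $x_i$ under homomorphisms $x_0\cdots x_i\to T$ with $x_0\mapsto a$.

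\begin{definition}[Flexible state]
The state $(x,a)$ is flexible in $T$, in the chosen direction, if either $T$ is not strong and $X_{3r}\neq\emptyset$, or $T$ is strong and $|X_{3r}|\ge2$.
\end{definition}

Call an edge $uv$ of $T$ \emph{isolated} if it lies in no transitive triangle. Then $v\to w\to u$ for every other vertex $w$. As $r\ge4$, there is at most one isolated edge.

Consider the equivalence relation on edges generated by having a common head or a common tail. The non-isolated edges form a single class. Indeed, the edges of a transitive triangle are equivalent to each other and to all edges at its middle vertex, and two middle vertices are equal or adjacent.

Suppose that $T$ is strong. It then has a directed Hamilton cycle by Camion's theorem, so $|X_i|$ is non-decreasing. If $x_i$ is a junction and $i\ge1$, then $X_{i+1}\supseteq X_{i-1}$. In the case of equality, the possible images of the edge between $x_{i-1}$ and $x_i$ form a union of classes. Therefore, at each such junction,
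\begin{equation}\label{eq:grow}
|X_{i+1}|>|X_{i-1}|,\quad\text{or}\quad|X_i|\ge r-1,\quad\text{or}\quad X_{i-1},X_i\text{ are the two ends of the isolated edge.}
\end{equation}
We obtain three criteria. In them, $x_j$ denotes the first junction with $j\ge1$.
\begin{itemize}
\item[(F1)] Let $T$ be transitive with order $v_1,\dots,v_r$, all edges going forward. Then $(x,v_i)$ is flexible if $x_j$ is a sink and $i+j\le r$, or if $x_j$ is a source and $j<i$.
\item[(F2)] If $T$ is not strong and $a$ lies on a directed cycle, then $(x,a)$ is flexible.
\item[(F3)] If $T$ is strong and $(x,a)$ is not flexible, then $x_j,\dots,x_{3r-1}$ are all junctions. Moreover, the edge between $x_{j-1}$ and $x_j$ can only be mapped to the isolated edge.
\end{itemize}
For (F1), send all sources from $x_j$ onwards to $v_1$ and all sinks to $v_r$. For (F2), wind around the cycle. In (F3), all of $X_0,\dots,X_{3r}$ are singletons. By \eqref{eq:grow}, both edges at $x_j$ are mapped to the isolated edge $uv$. Since $d^+(v)=d^-(u)=r-2\ge2$, the next vertex must again be a junction, and so on.

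\begin{lemma}\label{lem:link}
Let $R$ be an oriented graph with $\delta(R)>(1-1/r)|R|$. There are a vertex $h$ of $R$, called its hub, and a constant $M=M(r,|R|)\ge50r$ with the following properties.
\begin{itemize}
\item[\rm(a)] For every source $y$, the state $(y,h)$ is flexible in both directions in some $r$-clique of $R$.
\item[\rm(b)] Let $(x,a)$ be flexible in some direction in some $r$-clique of $R$, and let $y$ be a source at distance at least $M$ in that direction. Then the interval from $x$ to $y$ has a homomorphism to $R$ with $x\mapsto a$ and $y\mapsto h$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $r$-clique $T$, let $a_T$ be a vertex of maximum out-degree in $T$. It has out-degree at least two and lies in the initial strong component $A$ of $T$. We first prove (a) and (b) with $T$ and $a_T$ in place of $R$ and $h$.

Suppose that $T$ is strong. Then (a) holds because $|X_1|\ge2$. In (b), statement \eqref{eq:grow} shows that $|X_i|\ge r-1$ after boundedly many junctions. So the vertex before $y$ can be mapped to an out-neighbour of $a_T$.

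Suppose that $T$ is not strong. We show that any interval between two sources has a homomorphism to $T$ whose ends have prescribed images in $A$.
\begin{itemize}
\item If $T$ is transitive, send all sources to $v_1$ and all sinks to $v_r$.
\item If $|A|=1$ and $T$ has a directed cycle, wind the interior of the interval around that cycle.
\item If $|A|>1$, send one sink to a vertex outside $A$, and wind the two remaining parts around a Hamilton cycle of $A$.
\end{itemize}
This gives (a). For (b), follow a homomorphism starting at $(x,a)$ to the next source. That source can be mapped into $A$: either its image already lies in $A$, or the preceding image lies outside $A$. Now apply the statement just proved.

Next, any two $r$-cliques of $R$ are joined by a sequence of $r$-cliques in which consecutive members share $r-1$ vertices. This follows from the degree condition by induction on the clique size, starting with size two. Indeed, $R$ is connected, every edge lies in an $r$-clique, and every neighbourhood satisfies the degree condition for $r-1$.

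Let $T,T'$ be consecutive cliques of such a sequence, let $S=T\cap T'$, and let $x$ be a source. We claim that for some $a\in S$ the state $(x,a)$ is flexible in $T$ in a given direction and in $T'$ in the opposite direction.

If $S$ is transitive, take its first vertex. It has out-degree $r-2\ge2$ in $S$, and $C$ maps to $S$ with all sources at this vertex. Otherwise $S$ contains a directed triangle, around which we can wind. By (F2) and (F3), at most one of its vertices fails for $T$ and at most one fails for $T'$. This proves the claim.

Thus we can pass from $a_T$ at any source to $a_{T'}$ at any sufficiently distant source. The lemma follows with $h=a_{T_0}$ for a fixed $r$-clique $T_0$.
\end{proof}

\subsection{Local adjustments}

Let $x$ have neighbours $x',x''$ on $C$. A \emph{frame} at $x$ is a choice of images in $T$ for $x'$ and $x''$ such that both states are flexible in the direction away from $x$. A vertex \emph{fits} the frame if mapping $x$ to it gives a homomorphism of $x'xx''$.

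\begin{lemma}\label{lem:frame}
Let $T$ be a tournament on $r$ vertices, and let $I$ be an interval of length $50r$.
\begin{itemize}
\item[\rm(a)] If $T+v$ is a tournament on $r+1$ vertices, then $v$ fits a frame at some vertex of $I$.
\item[\rm(b)] There is a connected graph on $V(T)$, independent of $I$, such that the two ends of any of its edges fit a common frame at some vertex of $I$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Case 1: $T$ is not transitive.} We use frames in which $x$ is a junction and both neighbours have the same image $w$. For (a), we take $x$ to be a source if $v\to w$ and a sink otherwise.

If $T$ is not strong, let $K$ be a strong component with more than one vertex. By (F2), every $w\in K$ gives a frame, which proves (a). If $u\in K$ and $u'\notin K$, then $u$ and $u'$ have a common out-neighbour or a common in-neighbour in $K$. This proves (b).

Now let $T$ be strong. For (a), take $w$ outside the isolated edge. For (b), take the graph consisting of the edges $u_1u_2$ and $u_2u_3$ of all transitive triangles with order $u_1,u_2,u_3$. It is connected, since at most one edge of $T$ is isolated. For $u_1u_2$ use a source with $w=u_3$, and for $u_2u_3$ use a sink with $w=u_1$.

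It remains to choose $x$. If $I$ has no eight consecutive vertices that are all junctions, take $x$ near the middle of $I$. Otherwise take $x$ among the middle two of eight such vertices. In both situations (F3) shows that we have a frame.

\medskip
\textbf{Case 2: $T$ is transitive, with order $v_1,\dots,v_r$.} All frames below are verified by (F1).

For (b) we use the path $v_1\cdots v_r$. At a source, send the neighbour on a block of length $k$ to $v_{r-k+1}$. Then $v_1$ and $v_2$ both fit. The pair $v_{r-1},v_r$ is symmetric. Now let $2\le i\le r-2$. Suppose that $I$ contains a block of length $k\ge2$. Map it to a directed path from $v_1$ to $v_r$ that contains $v_i$ but not $v_{i+1}$, which is possible as $k\le r-2$. Then $v_{i+1}$ can replace $v_i$. If there is no such block, take a source and send both its neighbours to $v_r$.

We turn to (a). If $v$ dominates $v_1$ and $v_r$, let $x$ be a source. Send a neighbour of $x$ to $v_r$ if it is a sink, and to $v_1$ otherwise. The case in which $v_1$ and $v_r$ dominate $v$ is symmetric.

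If $v_1\to v\to v_r$, then $v_i\to v\to v_{i+1}$ for some $i$. So there are directed paths from $v_1$ to $v_r$ through $v$ of all lengths from $2$ to $r$, and we can use any block of length at least two. If $I$ contains no such block, take a source and send both its neighbours to $v_r$.

Finally, suppose that $v_r\to v\to v_1$. If some $x\in I$ has no junction as a neighbour, send its in-neighbours to $v_r$ and its out-neighbours to $v_1$. Otherwise all blocks in $I$ have length at most three, and those of length two or three lie between blocks of length one.

Suppose that $I$ contains a block $y_0y_1y_2y_3$. If $v\to v_2$, map $(y_1,y_2,y_3)$ to $(v_r,v,v_2)$. If $v_2\to v$, map $(y_0,y_1,y_2)$ to $(v_2,v,v_1)$.

So assume that all blocks in $I$ have length at most two. If $v\to v_3$, take a source near the middle of $I$. Send a neighbour to $v_3$ if it is a sink, and to $v_1$ otherwise. If $v_2\to v$, take a sink near the middle. Send a neighbour to $v_2$ if it is a source, and to $v_r$ otherwise. In the remaining case $v_3\to v\to v_2$. Map a block of length two to $(v_3,v,v_2)$ if $I$ contains one. If not, take a source near the middle and send both its neighbours to $v_2$.
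\end{proof}

\subsection{Distributing the cycle}

Cut $C$ at sources into \emph{segments} of lengths between $\log n$ and $3\log n$, so that consecutive segments share an end. In all counts, each shared end is assigned to just one of its two segments. Let $R$, $h$ and $M$ be as in Lemma \ref{lem:link}, with $|R|$ bounded. A homomorphism from a segment to $R$ is \emph{anchored} if it maps both ends to $h$.

\begin{lemma}\label{lem:gain}
There is $M'=M'(r,|R|)$ such that the following holds. Let $T$ be an $r$-clique of $R$. Let $g:V(R)\to[0,1]$ vanish outside $T$, and put $g(T)=\sum_{a\in T}g(a)$. Then there is a homomorphism $\varphi:C\to R$ which is anchored on each segment, maps all but $M'$ vertices of each segment into $T$, and satisfies
\[
\sum_{x\in V(C)}g(\varphi(x))\ge\tau n\,g(T)-o(n).
\]
\end{lemma}
\begin{proof}
We call the sum on the left the \emph{gain}.

\medskip
\textbf{Case 1: $T$ is not strong.} Order $V(T)$ so that all edges between strong components go forward, and let $T^*$ be the transitive tournament with this order. Let $\bar g(a)$ be the average of $g$ over the strong component of $a$. List the vertices as $u_1,\dots,u_r$ with $\bar g$ non-increasing.

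Map each block of length $k$ to the directed path of $T^*$ on $\{u_1,\dots,u_{k+1}\}$. This proposes two images for each junction. Keep the earlier one at a source and the later one at a sink. The result is a homomorphism $\psi:C\to T^*$.

Let $k_1,\dots,k_{2s}$ be the lengths of the blocks. One proposal is discarded at each of the $2s$ junctions. So for $2\le j\le r$,
\[
|\psi^{-1}(\{u_1,\dots,u_j\})|\ge\sum_{i=1}^{2s}\min\{k_i+1,j\}-2s=\sum_{i=1}^{2s}\min\{k_i,j-1\}\ge j\tau n.
\]
The last inequality holds because the sum is concave in $j$, equals $2s$ for $j=2$, and equals $n$ for $j=r$.

The bound $j\tau n$ also holds for $j=1$. Indeed, every block proposes both $u_1$ and $u_2$. So $u_1$ is discarded only at sources or only at sinks, and $|\psi^{-1}(u_1)|\ge s$. Summation by parts now gives $\sum_x\bar g(\psi(x))\ge\tau n\,g(T)$.

Treat each segment separately. For each strong component $K$ with $|K|>1$, take each maximal subinterval that $\psi$ maps into $K$. Wind it around a Hamilton cycle of $K$ from a uniformly random starting vertex. We get a homomorphism of the segment to $T$ in which $x$ has expected gain $\bar g(\psi(x))$. Fix an outcome with at least the expected gain.

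The states at distance $M$ from the ends of the segment are flexible towards those ends. By Lemma \ref{lem:link}, changing $O(1)$ images makes the homomorphism anchored.

\medskip
\textbf{Case 2: $T$ is strong.} Every interval $J$ can be wound around a Hamilton cycle of $T$ with gain at least $|J|g(T)/r$. Since $r\ge4$, the underlying graph of $T$ has a Hamilton cycle avoiding the isolated edge. Averaging over its edges shows that an interval $J$ consisting of junctions can be mapped to a single non-isolated edge with gain at least $|J|g(T)/r-1$.

Given a segment, delete $3M$ vertices at each end. The \emph{middle part} of what remains runs from the first non-junction to the last one, and may be empty. The other parts consist of junctions. Map the middle part by winding and each other part to a non-isolated edge, as above.

Now forget the images of $r$ vertices at each end of the middle part, and of $3M$ vertices at each end of the other parts. By (F3), the end states of the surviving intervals are flexible outwards. These intervals are at distance at least $3M$ from each other and from the ends of the segment. So Lemma \ref{lem:link} joins them, through $h$, to an anchored homomorphism. The total gain is at least $n\,g(T)/r-o(n)$, and $\tau\le1/r$.
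\end{proof}

\subsection{The embedding}

\begin{proof}[\bf Proof of Theorem \ref{thm:bounded}]
It suffices to embed $C$ in every $G$ with $\delta(G)\ge(1-\tau+5\eps)n$, where $\eps\ll1/r$. Choose
\[
1/n\ll1/k_0\ll\eps'\ll\beta\ll d,1/q\ll\eps .
\]

\textbf{Step 1: clusters and groups.} Apply Lemma \ref{lem:reg}, and move fewer than $q$ clusters to $V_0$ so that $q$ divides $k$. Define an oriented graph $R$ on the clusters by choosing, for each pair joined in $G'$, one direction of positive density. Then $\delta(R)\ge(1-\tau+4\eps)k$. Let $h$ be its hub.

Consider a random $q$-set containing a given vertex of $R$. By Hoeffding's inequality, with probability at least $1-1/q$ it induces minimum degree at least $(1-\tau+3\eps)q$. So Theorem \ref{thm:DH} partitions $R$ into induced subgraphs $R_1,\dots,R_{k/q}$ of order $q$ with this minimum degree. We call them \emph{groups}.

Move the same number of vertices from each cluster to $V_0$, including all vertices of atypically low degree in a pair of their group. In this way the pairs corresponding to edges of groups become $(2\eps',d/2)$-super-regular, and $|V_0|\le4q\eps'n$. Let $m$ be the new cluster size.

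Join $v\in V_0$ to a cluster if $v$ has at least $dm$ out-neighbours or at least $dm$ in-neighbours in it, and choose one such direction. Then $v$ is joined to at least $(1-\tau+4\eps)k$ clusters. By averaging, there are at least $\eps k/q$ groups in which $v$ is joined to at least $(1-\tau+3\eps)q$ clusters. In each of these groups we can greedily find an $r$-clique to which $v$ is complete. Assign each $v\in V_0$ to such a group, so that no group receives more than $\sqrt{\eps'}\,m$ vertices.

We now define a homomorphism $\varphi$ from $C$ to $R$ together with $V_0$. It will use each vertex of $V_0$ once and each cluster exactly $m$ times.

\medskip
\textbf{Step 2: reserved segments.} For each group $R_j$, reserve segments of total length at most $\beta m$ for the vertices assigned to it. Place these vertices by Lemma \ref{lem:frame}(a), at mutual distances at least $4M(r,q)$. There is enough room because $\eps'\ll\beta,1/q$. Join consecutive frames within $R_j$ through the hub of $R_j$, by Lemma \ref{lem:link}. At both ends of each of these segments, pass from the hub of $R_j$ to $h$ by the same lemma applied to $R$. Apart from the preimages of $V_0$, only $O(1)$ vertices of each segment are mapped outside $R_j$.

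Next let $a,a'$ be distinct clusters. The graph $R$ is connected and each edge lies in an $r$-clique. So $a$ and $a'$ are joined by a path whose edges belong to graphs given by Lemma \ref{lem:frame}(b). In any segment we can place one frame for each edge of this path, and join the frames through $h$. This gives two anchored homomorphisms whose vectors of cluster counts differ by $e_a-e_{a'}$, where $e_a$ denotes a unit vector. For each ordered pair $(a,a')$, reserve $\lceil n^{2/3}\rceil$ such \emph{switching segments}. Map them provisionally, so that each offers the change $e_a-e_{a'}$.

\medskip
\textbf{Step 3: the free segments.} The remaining segments are \emph{free}. They contain $n'\ge(1-\beta)n$ vertices. Let $w_a$ be $m$ minus the number of vertices mapped to $a$ so far. Then $(1-2\beta)m\le w_a\le m$ and $\sum_aw_a=n'$.

Call an anchored homomorphism of a segment \emph{admissible} if it maps all but $M'$ vertices into a single group. Let $\mathcal U$ be the set of vectors of cluster counts obtained by choosing an admissible homomorphism for every free segment.

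\begin{claim}
The vector $w$ lies in the convex hull of $\mathcal U$.
\end{claim}
\begin{proof}
The set $\mathcal U$ is non-empty by Lemma \ref{lem:gain}. If the claim fails, there is a cost function $f$ on the clusters with $f\cdot u>f\cdot w$ for all $u\in\mathcal U$. All these vectors have coordinate sum $n'$, so we may assume that $\min f=0$ and $\max f=1$.

Obtain $w'$ from $w$ by moving weight $\beta m$ from a cluster of cost $1$ to a cluster of cost $0$. Choose a group $R_j$ whose $w'$-weighted average cost $\bar f$ is smallest. Then
\[
n'\bar f\le f\cdot w'=f\cdot w-\beta m .
\]
Scale the weights on $R_j$ to have sum one. Each cluster of $R_j$ is non-adjacent to clusters of total weight at most $\tau':=\tau-\eps$.

For $i=1,\dots,r+1$, let $a_i$ be a cheapest cluster of $R_j$ adjacent to all of $a_1,\dots,a_{i-1}$. It exists because $r\tau'<1$. The costs $f(a_i)$ are non-decreasing, and the clusters cheaper than $a_i$ have weight at most $(i-1)\tau'$. Put $T=\{a_1,\dots,a_r\}$ and $g(a_i)=f(a_{r+1})-f(a_i)$. Then
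\[
\bar f\ge\tau'\sum_{i=1}^rf(a_i)+(1-r\tau')f(a_{r+1})=f(a_{r+1})-\tau'g(T).
\]
Apply Lemma \ref{lem:gain} to $T$ and $g$, and restrict the result to the free segments. Their gain is at least $(\tau-\beta)n\,g(T)-o(n)$. The resulting $u\in\mathcal U$ therefore satisfies
\[
f\cdot u\le n'f(a_{r+1})-\tau'n'g(T)+o(n)\le n'\bar f+o(n)<f\cdot w,
\]
a contradiction.
\end{proof}

By the claim, we can choose admissible homomorphisms of the free segments independently at random so that the expected count vector is $w$. Each coordinate has variance $O(n\log n)$. So some outcome differs from $w$ by at most $n^{2/3}$ in $\ell_1$-norm. The difference is an integer vector with sum zero, and the switching segments correct it. This defines $\varphi$.

\medskip
\textbf{Step 4: from the homomorphism to an embedding.} Call an edge of $C$ \emph{crossing} if its ends are mapped to different groups. There are $o(n)$ crossing edges, and they are at distance at least three from the preimages of $V_0$.

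Embed the ends of the crossing edges one at a time in their clusters. Choose each image in its current candidate set. Require that, in the appropriate direction, it is joined to at least a $(d/2)$-fraction of the candidate set of each neighbour not yet embedded. Regularity excludes only $O(\eps'm)$ choices, so this is possible. Map the preimages of $V_0$ to their vertices.

What remains of $C$ splits into paths, each mapped into a single group. In each group, at most $3\sqrt{\eps'}\,m$ vertices have an embedded neighbour. Each of them has a target set of at least $d^2m/8$ unused vertices. Only $o(n)$ vertices have been removed from the clusters, so the pairs within groups are still $(3\eps',d/3)$-super-regular. Applying Lemma \ref{lem:blow} to each group completes the embedding.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

\begin{proof}
A \emph{transitive blow-up} consists of independent sets $V_0,V_1,\dots$, with all edges from $V_i$ to $V_j$ for $i<j$. If all parts have size at most $t$, then its minimum degree is at least $n-t$.

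(i) A transitive blow-up with $L$ parts of size at most $\lceil n/L\rceil$ has no directed path of length $L$. Hence $t(C)<n/L$. A transitive blow-up with $|V_0|=s+1$ and all other parts of size one has $s+1$ vertices of in-degree zero. As $C$ has only $s$ sources, $t(C)\le s$.

(ii) Let $t=\lfloor(n-b)/L\rfloor+1$. Then $b\le t$ and $Lt+b-1\ge n$. Take a transitive blow-up with parts $V_0,\dots,V_L$ of size at most $t$, where $|V_1|\le b-1$. Every directed path of length $L$ has an internal vertex in $V_1$. Distinct blocks have disjoint interiors, so $C$ does not embed.

(iii) Take a transitive blow-up with nearly equal parts $V_0,\dots,V_{L+1}$. Delete all edges between $V_0$ and $V_{L+1}$, and put a transitive tournament inside each of these two parts. The minimum degree is at least $n-\lceil n/(L+2)\rceil-1$.

In a copy of $C$, every block of length $L$ starts in $V_0$ or ends in $V_{L+1}$. Suppose that a source lies in $V_0$. The sink joined to it by a block of length one is not in $V_{L+1}$. So the block of length $L$ ending at that sink starts in $V_0$. Some source lies in $V_0$, since this part contains a vertex of in-degree zero. Going around $C$, we find that no sink lies in $V_{L+1}$. But $V_{L+1}$ contains a vertex of out-degree zero, a contradiction.

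(iv) We use the four-part construction familiar from the semidegree and Ore-type problems; see \cite{kelly,CWWZ}. Take nearly equal sets $V_1,V_2,V_3,V_4$, with tournaments inside $V_1$ and $V_3$. Add all edges from $V_1$ to $V_2$, from $V_2$ to $V_3$, from $V_3$ to $V_4$, and from $V_4$ to $V_1\cup V_2$. The minimum degree is at least $n-\lceil n/4\rceil-1$.

An edge has its tail in $V_1\cup V_4$ if and only if it has its head in $V_1\cup V_2$. Consecutive edges of an antidirected cycle share a head or a tail, so either all of them are of this kind or none is. The cycle therefore misses $V_3$ or $V_1$.
\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that a tournament keeps a given non-directed Hamilton cycle after the deletion of up to about $cn/L$ edges at each vertex, and that this order is best possible. For almost all orientations we have found the exact number.

Some cases are not settled asymptotically. When $L$ is unbounded and almost all edges lie in blocks of length comparable to $L$, we know $t(C)$ only up to a constant factor. The same holds when $L$ is linear in $n$. We expect that the obstructions in Proposition \ref{prop:sharp}(i) are the only relevant ones in the following range.

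\begin{conjecture}
If $L\to\infty$ and $n/L\to\infty$, then $t(C)=(1+o(1))\min\{s,n/L\}$.
\end{conjecture}

For bounded $L\ge2$, Theorem \ref{thm:bounded} is asymptotically sharp whenever $s\le n/(L+2)$, and for the cycles in Proposition \ref{prop:sharp}(iii). For other individual cycles, our bounds differ by a factor of at most $1+2/L+o(1)$.

Finally, the hypothesis of Cai, Wang, Wang and Zhang \cite{CWWZ} implies that any two distinct non-adjacent vertices have degree sum at least $3n/2+1$. Our results do not imply their exact theorem. However, Corollary \ref{cor:main} suggests that a condition of this form on the underlying graph may already be enough.

\begin{conjecture}
There is a constant $K$ such that the following holds for all large even $n$. If any two distinct non-adjacent vertices of an $n$-vertex graph have degree sum at least $3n/2+K$, then every orientation of the graph contains an antidirected Hamilton cycle.
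\end{conjecture}

\end{document}
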